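\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Wor}{W^{\mathrm{or}}}
\newcommand{\vor}{v^{\mathrm{or}}}
\newcommand{\Wenv}{W^{\mathrm{env}}}
\newcommand{\Cfull}{\mathcal{C}^{\mathrm{full}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}

\title{Exactly Calibrated Rectangular Conformal Prediction\\ with Masked Standardization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study simultaneous prediction intervals for $d$ outputs when the same $n$ observations are used to standardize the residuals and to calibrate. The TSCP method of Fan and Sesia encloses an infeasible transductive oracle in a rectangle with coverage at least $1-\alpha$, at a cost between $\mathcal O(d^2n\log n)$ and $\mathcal O(d^2n^2)$. We improve this result in two steps. First, we find the smallest possible enclosure in closed form. It costs $\mathcal O(nd)$, allows negative residuals, and is always contained in the TSCP rectangle. Even this enclosure, however, can have coverage close to one for any $\alpha$. Second, we construct a rectangle with coverage \emph{exactly} $1-\alpha$, up to ties, under exchangeability alone, also at cost $\mathcal O(nd)$. For regular distributions its endpoints are within $O_P(1/n)$ of the oracle's, and no feasible method attains a faster rate.
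\end{abstract}

\section{Introduction}

\subsection{Motivation and Preview of Contributions}

A forecast of several numerical outcomes is easiest to use when it comes with one interval per outcome and a guarantee that all intervals cover at once. Conformal prediction provides such rectangles if the residual vector is summarized by its largest coordinate. This is informative only after the coordinates have been put on a common scale. Estimating the scales from the calibration data breaks exchangeability, while estimating them from a separate sample wastes data.

\citet{fan2025} address this conflict through an oracle that standardizes with all $n$ calibration residuals and the unobserved test residual. Their main theorem states that a computable rectangle enclosing this oracle, called TSCP, has coverage at least $1-\alpha$, provided the residuals are non-negative and have atomless marginals with finite variance. It gives no upper bound on the coverage and no bound on the distance to the oracle.

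Ideally, one would like a rectangle that is calibrated as exactly as a univariate conformal interval, is as close to the oracle as the data allow, and is computed in time proportional to the size of the input. We show that these three goals can be met together.

We first take the enclosure strategy to its limit. Theorem~\ref{thm:env} gives the smallest enclosing rectangle in closed form. Proposition~\ref{prop:over} then shows that this strategy cannot meet the first goal: for some i.i.d.\ data, every enclosure has coverage at least $1-(2+\log n)/n$, whatever the value of $\alpha$.

Our main method is based on a different principle. It hides the calibration points near the current boundary of the rectangle, re-estimates the scales from all other points, and repeatedly halves the hidden set. It has exact coverage and linear cost (Theorem~\ref{thm:main}). Under a smoothness condition it is within $O_P(1/n)$ of the oracle (Theorem~\ref{thm:rate}), which is optimal (Proposition~\ref{prop:lower}). Table~\ref{tab:summary} summarizes the finite-sample guarantees.

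\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Method & Coverage & Worst-case cost & Residuals\\
\midrule
TSCP \citep{fan2025} & $\ge 1-\alpha$, can be near $1$ & $\mathcal O(d^2n^2)$ & non-negative\\
Smallest enclosure (Theorem~\ref{thm:env}) & $\ge 1-\alpha$, at most that of TSCP & $\mathcal O(nd)$ & any sign\\
Masking (Theorem~\ref{thm:main}) & $=1-\alpha$, up to ties & $\mathcal O(nd)$ & any sign\\
\bottomrule
\end{tabular}
\caption{Finite-sample guarantees for standardized rectangular prediction sets.}
\label{tab:summary}
\end{table}

\subsection{Related Works}

The closest work is \citet{fan2025}. Theorem~\ref{thm:env} uses their link function and the one-dimensional maximization behind their global worst-case bound. \citet{sampson2024} learn the scales on a second calibration sample. \citet{rousseau2026} avoid splitting and moment conditions by scaling transductively with marginal quantiles; their valid rectangle is again a conservative outer bound for a full conformal set.

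Exactly calibrated rectangles whose shape is set by a peeling rule go back to \citet{wald1943} and \citet{tukey1947}. The scenario method of \citet{lutzow2026} obtains finite-sample guarantees without splitting through a related removal scheme. These methods do not aim to reproduce a prescribed standardization. \citet{fraser1951,fraser1953} and \citet{kemperman1956} showed that statistically equivalent blocks can be cut sequentially, in groups, and adaptively. The counting argument for our basic algorithm, and its beta coverage law, are instances of their principle. Gradual unmasking is also used in multiple testing \citep{lei2018}, and bracketing a target rank is a standard device in selection algorithms \citep{floyd1975}. Our contribution is a sequence of cuts that keeps the region rectangular and tracks the full-sample standardization at the optimal rate. This requires an imputation step and a way to recycle the initial estimation sample.

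\subsection{Outline}

Section~\ref{sec:prelim} describes the problem and the oracle. Section~\ref{sec:method} presents the two methods and their guarantees. Section~\ref{sec:disc} discusses limitations. The Appendices contain the cost analysis and the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $\alpha\in(0,1)$ and write $[n]=\{1,\dots,n\}$, $N=n+1$ and $k=\lceil(1-\alpha)N\rceil$. Let $\hat Q_{1-\alpha}(x_1,\dots,x_n)$ be the $k$-th smallest of $x_1,\dots,x_n,+\infty$. For vectors, $z\le w$ and $z<w$ mean that the inequality holds in every coordinate. Thus $z\not<w$ means that $z_j\ge w_j$ for some $j$. The maximum norm is $|\cdot|$, and $\mathbf 1$ is the vector of ones.

\subsection{Setup and Data Assumptions}

A pre-trained model turns each observation $(X^i,Y^i)$ into a residual vector $E^i=E(X^i,Y^i)\in\R^d$. We assume $E^1,\dots,E^N$ are exchangeable and observe the first $n$. From these we compute thresholds $W=(W_1,\dots,W_d)$ and report
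\[
\hat C(X^N)=\{y\in\R^d: E(X^N,y)\le W\}.
\]
This set is a product of intervals for absolute residuals, and also for the signed residuals of conformalized quantile regression \citep{romano2019}. Its coverage is $\PP[E^N\le W]$, so we work in residual space throughout.

\subsection{The Transductive Oracle}

Let $g(z)=(z_1,\dots,z_d,z_1^2,\dots,z_d^2)$. A moment vector $v\in\R^{2d}$ determines locations $\mu_j(v)=v_j$ and scales $\sigma_j(v)=(v_{d+j}-v_j^2)^{1/2}$. We set $\sigma_j(v)=1$ if $v_{d+j}\le v_j^2$. Define
\[
\Phi(z;v)=\max_{j\in[d]}\frac{z_j-\mu_j(v)}{\sigma_j(v)},\qquad w(t;v)=\mu(v)+t\,\sigma(v),
\]
so that $\Phi(z;v)\le t$ if and only if $z\le w(t;v)$. The oracle of \citet{fan2025} is
\begin{equation}\label{eq:oracle}
\vor=\frac1N\sum_{i=1}^N g(E^i),\qquad
\Wor=w\Big(\hat Q_{1-\alpha}\big(\Phi(E^1;\vor),\dots,\Phi(E^n;\vor)\big);\vor\Big).
\end{equation}
They normalize variances by $n$ instead of $N$, which gives the same $\Wor$. Since $\vor$ is symmetric in all $N$ points, $\PP[E^N\le\Wor]\ge1-\alpha$ by the usual rank argument \citep{vovk2005}. The oracle is infeasible because it depends on $E^N$.

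\section{Methodology}\label{sec:method}

\subsection{The Smallest Rectangular Enclosure}

Suppose the residuals are known to satisfy $E^i\ge\ell$, where $\ell\in[-\infty,\infty)^d$. Write $\Wor(z)$ for the value of \eqref{eq:oracle} when $E^N=z$. The full conformal set is
\[
\Cfull=\{z\in\R^d:\ \ell\le z\le\Wor(z)\}.
\]
\citet[Section 3.4]{fan2025} obtain their guarantee by constructing a rectangle that contains $\Cfull$, with $\ell=0$. We now find the smallest such rectangle.

Let $\hat\mu_j$ and $\hat\sigma_j^2$ be the mean and variance of $E_j^1,\dots,E_j^n$, with divisor $n$. Put $x_{ij}=(E^i_j-\hat\mu_j)/\hat\sigma_j$ and $\lambda_j=(\ell_j-\hat\mu_j)/\hat\sigma_j$. Define
\[
\rho(x,e)=\frac{x-e/N}{\sqrt{1+e^2/N}},\qquad \omega(\theta)=\frac{N\theta}{\sqrt{n^2-N\theta^2}},
\]
with $\rho(x,-\infty)=1/\sqrt N$, and $\omega(\theta)=+\infty$ for $\theta\ge n/\sqrt N$. Finally, let
\[
\psi_j(x)=\begin{cases}\omega\big(\rho(x,\max\{\lambda_j,-1/x\})\big),&x>0,\\ \omega\big(\rho(x,\lambda_j)\big),&\lambda_j\le x\le0.\end{cases}
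\]
If $\ell_j=-\infty$, this simplifies to $\psi_j(x)=\{(Nx_+^2+1)/(n-1-x_+^2)\}^{1/2}$, where $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:env}
If $\hat\sigma_j>0$ for all $j$, then $\sup\{z_j:z\in\Cfull\}$ equals
\[
\Wenv_j:=\hat\mu_j+\hat\sigma_j\,\hat Q_{1-\alpha}(A_{1j},\dots,A_{nj}),\qquad A_{ij}=\max\Big\{x_{ij},\ \max_{l\ne j}\psi_l(x_{il})\Big\}.
\]
The vector $\Wenv$ can be computed at cost $\mathcal O(nd)$. If the residuals are exchangeable and all $\hat\sigma_j>0$ almost surely, then $\PP[E^N\le\Wenv]\ge1-\alpha$.
\end{theorem}

In particular, with $\ell=0$, each of the $d$ intervals is contained in the corresponding TSCP interval. For $d=1$ the formula reduces to the ordinary split conformal threshold. For $d\ge2$, however, no enclosure has a useful distribution-free upper bound on its coverage.

\begin{proposition}\label{prop:over}
Let $n,d\ge2$ and $\ell=0$. There is a distribution with a density supported in $[1,3]^d$ such that, for i.i.d.\ residuals and every $\alpha$,
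\[
\PP[E^N\le\Wenv]\ge1-\frac{2+\log n}{n}.
\]
The same bound holds for every rectangle containing $\Cfull$, including TSCP.
\end{proposition}

\subsection{Exact Calibration by Masked Standardization}

\subsubsection{Method Overview}

A test point near one face of the oracle rectangle can move that face through its other coordinates, because they affect the scales. To obtain an exact rectangle, we prevent points near the boundary from affecting the scales.

We maintain bounds $a\le b$ between which the final $W$ must lie. The calibration points whose status is undecided are \emph{masked}. They lie in the shell
\[
\Lambda(a,b)=\{z\in\R^d: z\le b,\ z\not<a\}.
\]
All other points are \emph{released} and may be used for estimation. Given an estimate $v$, define the clipped thresholds and the clipped score by
\begin{equation}\label{eq:clip}
\bar w(t)=\min\big\{\max\{w(t;v),a\},\,b\big\},\qquad
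S(z)=\max_{j:\,z_j\ge a_j}\frac{z_j-\mu_j(v)}{\sigma_j(v)}\quad\text{for }z\in\Lambda(a,b),
\end{equation}
where the first formula is read coordinate-wise.

\begin{lemma}\label{lem:clip}
Let $z\in\Lambda(a,b)$. If $S(z)\le t$ then $z\le\bar w(t)$. If $S(z)\ge t$ then $z\not<\bar w(t)$.
\end{lemma}
\begin{proof}
If $S(z)\le t$, each $j$ has $z_j<a_j$ or $z_j\le w_j(t;v)$, and also $z_j\le b_j$. If $S(z)\ge t$, some $j$ has $z_j\ge\max\{w_j(t;v),a_j\}\ge\bar w_j(t)$.
\end{proof}

\subsubsection{Step 1: Halving the Masked Set}

The first $r\ge1$ points form a small \emph{pilot} sample, which provides the initial scales. Put $N'=N-r$ and $k'=\lceil(1-\alpha)N'\rceil$. Choose a power of two $h_1<\min\{k',N'-k'\}$, set $h_{s+1}=h_s/2$, and let $L$ be the stage with $h_L=1$. Ties in all rankings are broken by i.i.d.\ uniform tags attached to the points.

\begin{algo}[Masked standardization]\label{alg:main}
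Start with the masked set $M_0=\{r+1,\dots,n\}$, the bounds $a_0=-\infty\mathbf 1$ and $b_0=+\infty\mathbf 1$, and the estimates $v_0=v_1=r^{-1}\sum_{i\le r}g(E^i)$. The target ranks are $\kappa_0=k'$ and $\kappa_s=h_s$ for $s\ge1$. Write $\bar w_s$ and $S_s$ for \eqref{eq:clip} with $(a,b,v)=(a_s,b_s,v_s)$. For $s=0,\dots,L-1$:
\begin{enumerate}[nosep]
\item Rank the points of $M_s$ by $S_s$. The two \emph{cut points} are those of ranks $\kappa_s\pm h_{s+1}$. Call their scores $t_s^\pm$.
\item Set $a_{s+1}=\bar w_s(t_s^-)$ and $b_{s+1}=\bar w_s(t_s^+)$. Let $M_{s+1}$ consist of the $2h_{s+1}-1$ points ranked strictly between the cut points, and release the rest.
\item If $s\ge1$, set
\begin{equation}\label{eq:impute}
v_{s+1}=\frac1N\Big(\sum_{i\in[n]\setminus M_{s+1}}g(E^i)+\sum_{i\in M_s\setminus M_{s+1}}g(E^i)\Big).
\end{equation}
\end{enumerate}
Return $W=\bar w_L(S_L(E^i))$, where $i$ is the only element of $M_L$.
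\end{algo}

Write $\Lambda_s=\Lambda(a_s,b_s)$. By Lemma~\ref{lem:clip} the points of $M_s$ lie in $\Lambda_s$, so all scores are defined. Also $a_s\le a_{s+1}\le W\le b_{s+1}\le b_s$.

The update \eqref{eq:impute} counts the most recently released points twice. They stand in for the masked points and the test point. Simply omitting the masked points would bias the scales by as much as the width of the shell, and the shell could then lose the oracle.

\subsubsection{Step 2: Recycling the Pilot Sample}

The pilot points do not enter the ranks in Algorithm~\ref{alg:main}, which causes an error of order $\sqrt r/n$. The following optional step removes this error. It counts the covered pilot points with a statistic whose expectation is known exactly, and shifts the target rank accordingly. Choose a power of two $H$ with $8(r+2)\le H\le h_1$, and put $B=H/4$.

\begin{algo}[Recycling]\label{alg:rec}
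At the start of the stage $s=s_\star$ with $h_s=H$:
\begin{enumerate}[nosep]
\item Place the $N'-2H$ released non-pilot points and $2H$ blanks in an urn, and draw $B$ items without replacement. If $c$ blanks are drawn, replace them by a uniformly random $c$-subset of $M_s$. These $c$ points are \emph{withdrawn}: they are left out of the ranking at stage $s$ and belong to $M_s\setminus M_{s+1}$.
\item Pool the $B$ drawn points with the pilot. Rank the pool by $\Phi(\cdot\,;v)$, where $v$ is the pool average of $g$. Let $V$ be the number of pilot points among the lowest $k''=\lceil(1-\alpha)(r+B)\rceil$.
\item With $\bar V=rk''/(r+B)$ and an independent $U\sim\mathrm{Unif}(0,1)$, set
\[
\Delta=(1-\alpha)N'-k'+\bar V-V,\qquad \kappa_s=\Big\lfloor (H+\Delta)\Big(1-\frac c{2H}\Big)+U\Big\rfloor .
\]
\end{enumerate}
\end{algo}

Since $|\Delta|\le r+1$, we have $|\kappa_s-(H-c/2)|\le r+2\le H/8$. As $c\le H/4$, the ranks $\kappa_s\pm H/2$ lie between $1$ and $2H-1-c$, so the cut points exist.

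\begin{theorem}\label{thm:main}
Let $E^1,\dots,E^N$ be any exchangeable random vectors in $\R^d$. With or without recycling, Algorithm~\ref{alg:main} has cost $\mathcal O(nd)$ and satisfies
\begin{equation}\label{eq:exact}
\PP[E^N<W]\ \le\ \pi\ \le\ \PP[E^N\le W],
\end{equation}
where $\pi=1-\alpha$ with recycling and $\pi=k'/N'\in[1-\alpha,\,1-\alpha+1/N')$ without it.

If the residuals are i.i.d.\ with atomless marginals, the coverage equals $\pi$. In that case, without recycling, the coverage conditional on the calibration data has the $\mathrm{Beta}(k',N'-k')$ distribution.
\end{theorem}

Thus coverage exceeds $\pi$ by at most the probability that the test point falls on a face of the rectangle. Admissible parameters exist once $n$ exceeds a constant depending only on $\alpha$. For smaller $n$, randomized split conformal prediction with a fixed $v$ already satisfies \eqref{eq:exact} with $\pi=1-\alpha$.

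The coverage proof uses only that the locations and positive scales at each stage are functions of the sets of points released so far. It therefore also applies to medians and median absolute deviations. As far as validity is concerned, this answers the questions of \citet{fan2025} about robust scaling and negative residuals.

\subsection{Optimal Approximation of the Oracle}

We now let $n\to\infty$ with $d$, $\alpha$ and the distribution fixed. Let $F(w)=\PP[E\le w]$ and $v^*=\EE[g(E)]$, where $E$ is a generic residual. Choose $q^*$ so that $w^*=w(q^*;v^*)$ satisfies $F(w^*)=1-\alpha$.

\begin{assumption}\label{ass}
The residuals are i.i.d., with atomless marginals and finite fourth moments. The functions
\[
F(w),\qquad G(w)=\EE\big[g(E)\,\mathbb I\{E\le w\}\big],\qquad G_2(w)=\EE\big[|g(E)|^2\,\mathbb I\{E\le w\}\big]
\]
are continuously differentiable near $w^*$, and $\nabla F(w^*)\cdot\sigma(v^*)>0$.
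\end{assumption}

This holds, for example, for the absolute values of a non-degenerate Gaussian vector. It also holds for independent coordinates with finite fourth moments and densities that are continuous and positive near $w_j^*$.

\begin{theorem}\label{thm:rate}
Suppose Assumption~\ref{ass} holds, $r\to\infty$, $r=o(n^{1/4})$ and $n/\sqrt r\ll h_1\ll n$.
\begin{enumerate}[label=(\roman*),nosep]
\item With recycling and $r^2\ll H\ll\sqrt n$, we have $|W-\Wor|=O_P(1/n)$.
\item Without recycling, we have $|W-\Wor|=O_P(\sqrt r/n)$.
\end{enumerate}
\end{theorem}

The choices $r\asymp n^{1/5}$, $H\asymp n^{9/20}$ and $h_1\asymp n/\log n$ work for every distribution satisfying Assumption~\ref{ass}. In part (ii), $r$ may diverge arbitrarily slowly. The rate in part (i) cannot be improved, even by a method with no coverage guarantee.

\begin{proposition}\label{prop:lower}
Suppose Assumption~\ref{ass} holds, $d\ge2$, and $(E_1,E_2)$ has a density. For any thresholds $W$ computed from the calibration residuals and independent randomness,
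\[
\lim_{\tau\downarrow0}\ \limsup_{n\to\infty}\ \PP\big[|W-\Wor|\le\tau/n\big]=0 .
\]
\end{proposition}

\section{Discussion and Future Work}\label{sec:disc}

The two methods suit different situations. The enclosure of Theorem~\ref{thm:env} is deterministic, has no tuning parameters, and is never larger than TSCP, so it is the natural replacement in small samples. Masked standardization removes the overcoverage that enclosures cannot avoid. In exchange, it depends on which points form the pilot, recycling adds randomness, and the output need not lie inside the TSCP rectangle on every data set.

We do not know whether a deterministic, permutation-invariant rectangle can combine exact coverage with the $1/n$ rate. Theorem~\ref{thm:rate} is asymptotic, for fixed $d$, and concerns means and standard deviations. Rates for growing $d$ or for robust scales remain open, and we have not studied the tuning parameters numerically.

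\begin{thebibliography}{99}\small
\bibitem[Blum et al.(1973)]{blum1973} M. Blum, R. Floyd, V. Pratt, R. Rivest and R. Tarjan. Time bounds for selection. \emph{J. Comput. Syst. Sci.}, 7:448--461, 1973.
\bibitem[Fan and Sesia(2025)]{fan2025} Y. Fan and M. Sesia. Interpretable multivariate conformal prediction with fast transductive standardization. arXiv:2512.15383, 2025.
\bibitem[Floyd and Rivest(1975)]{floyd1975} R. Floyd and R. Rivest. Expected time bounds for selection. \emph{Commun. ACM}, 18:165--172, 1975.
\bibitem[Fraser(1951)]{fraser1951} D. A. S. Fraser. Sequentially determined statistically equivalent blocks. \emph{Ann. Math. Statist.}, 22:372--381, 1951.
\bibitem[Fraser(1953)]{fraser1953} D. A. S. Fraser. Nonparametric tolerance regions. \emph{Ann. Math. Statist.}, 24:44--55, 1953.
\bibitem[Kemperman(1956)]{kemperman1956} J. H. B. Kemperman. Generalized tolerance limits. \emph{Ann. Math. Statist.}, 27:180--186, 1956.
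\bibitem[Lei and Fithian(2018)]{lei2018} L. Lei and W. Fithian. AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B}, 80:649--679, 2018.
\bibitem[L\"utzow et al.(2026)]{lutzow2026} L. L\"utzow, S. Garatti, M. C. Campi, L. Lindemann and M. Althoff. Multi-variable conformal prediction: optimizing prediction sets using multiple calibration variables. arXiv:2605.12341, 2026.
\bibitem[Romano et al.(2019)]{romano2019} Y. Romano, E. Patterson and E. Cand\`es. Conformalized quantile regression. \emph{NeurIPS}, 2019.
\bibitem[Rousseau and Messoudi(2026)]{rousseau2026} S. Rousseau and S. Messoudi. Scaling-score conformal prediction for multi-target regression. arXiv:2609.17091, 2026.
\bibitem[Sampson and Chan(2024)]{sampson2024} M. Sampson and K.-S. Chan. Conformal multi-target hyperrectangles. arXiv:2406.04498, 2024.
\bibitem[Tukey(1947)]{tukey1947} J. W. Tukey. Non-parametric estimation II. \emph{Ann. Math. Statist.}, 18:529--539, 1947.
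\bibitem[Vovk et al.(2005)]{vovk2005} V. Vovk, A. Gammerman and G. Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem[Wald(1943)]{wald1943} A. Wald. An extension of Wilks' method for setting tolerance limits. \emph{Ann. Math. Statist.}, 14:45--55, 1943.
\end{thebibliography}

\appendix

\section{Computational Cost Analysis}\label{app:cost}

We count arithmetic operations, square roots, comparisons and random draws. An order statistic of $m$ numbers can be found at worst-case cost $\mathcal O(m)$ \citep{blum1973}.

For Theorem~\ref{thm:env}, compute all $\psi_l(x_{il})$ and record the two largest for each $i$, with their positions. Each $A_{ij}$ then costs $\mathcal O(1)$, and the $d$ quantiles cost $\mathcal O(nd)$ in total.

For Theorem~\ref{thm:main}, keep a running sum of $g$ over the released points. Stage $s$ then costs $\mathcal O(d|M_s|)$, and $\sum_s|M_s|\le n+4h_1=\mathcal O(n)$. Recycling adds $\mathcal O(n+Hd)$.

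\section{Mathematical Proofs}

\subsection{Auxiliary Lemmas}

For i.i.d.\ residuals with law $P$, define
\[
p_s=F(b_s)-F(a_s),\qquad \xi_s^-=\frac{F(a_{s+1})-F(a_s)}{p_s},\qquad \xi_s^+=\frac{F(b_{s+1})-F(a_s)}{p_s}.
\]
The \emph{history} at any moment consists of the pilot, the indices and values of the points released or withdrawn at each earlier step, and the recycling draws already made.

\begin{lemma}\label{lem:iid}
Let the residuals be i.i.d.\ with atomless marginals. Given the history at the start of stage $s$, the points of $M_s$ are i.i.d.\ from $P(\cdot\mid\Lambda_s)$. Given the history just before the ranking, $\xi_s^\pm$ are jointly distributed as the order statistics of ranks $\kappa_s\pm h_{s+1}$ in a uniform sample whose size is the number of ranked points. At stage $L$, $(F(W)-F(a_L))/p_L$ is conditionally uniform.
\end{lemma}
\begin{proof}
The first claim holds for $s=0$. Assume it holds for $s$. Withdrawn points are chosen independently of the masked values, so the remaining points are still conditionally i.i.d.\ from $P(\cdot\mid\Lambda_s)$.

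Coordinate hyperplanes are $P$-null. Hence $S_s$ has no atoms under this law, and by Lemma~\ref{lem:clip} the set $\{z\in\Lambda_s:S_s(z)\le t\}$ equals $\Lambda(a_s,\bar w_s(t))$ up to a null set. The distribution function of $S_s$ is therefore $t\mapsto\{F(\bar w_s(t))-F(a_s)\}/p_s$. This proves the claims about uniform variables.

Given the points ranked at or beyond the two cuts, the others are i.i.d.\ from $P$ conditioned on $\{z\in\Lambda_s:t_s^-<S_s(z)<t_s^+\}$. This set equals $\Lambda_{s+1}$ up to a null set, which completes the induction.
\end{proof}

Under Assumption~\ref{ass}, let $DG$ be the Jacobian of $G$ and put
\[
\gamma=\frac{DG(w^*)\,\sigma(v^*)}{\nabla F(w^*)\cdot\sigma(v^*)}.
\]

\begin{lemma}\label{lem:local}
Under Assumption~\ref{ass} there are $\delta_0>0$ and $C_0\ge1$ with the following properties. In (i)--(iii), $v,v'$ are within $\delta_0$ of $v^*$, the numbers $t$ and $t^-<t^+$ are within $\delta_0$ of $q^*$, and $\epsilon\ge C_0|v-v'|$.
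\begin{enumerate}[label=(\roman*),nosep]
\item $w(t-\epsilon;v')\le w(t;v)\le w(t+\epsilon;v')$, and both outer vectors are within $C_0\epsilon$ of $w(t;v)$.
\item If $t$ and $t'$ are the $i$-th smallest values of $\Phi(\cdot\,;v)$ and $\Phi(\cdot\,;v')$ on the same finite collection of points, then $|t-t'|\le\epsilon$ and $|w(t;v)-w(t';v')|\le C_0\epsilon$.
\item Let $a=w(t^-;v)$, $b=w(t^+;v)$ and $\Lambda=\Lambda(a,b)$. Then $F$ is $C_0$-Lipschitz on the box $[a,b]$, $|b-a|\le C_0P(\Lambda)$, and $\EE[|g(E)|^2\mid E\in\Lambda]\le C_0$. Moreover, $\EE[g(E)\mid E\in\Lambda]\to\gamma$ as $(t^-,t^+,v)\to(q^*,q^*,v^*)$.
\item In an i.i.d.\ sample of size $m\to\infty$, let $\hat t$ be an order statistic of $\Phi(\cdot\,;\hat v)$ of rank $(1-\alpha)m+O(\sqrt m)$, where $\hat v=v^*+O_P(m^{-1/2})$. The rank and $\hat v$ may depend on the sample. Then $w(\hat t;\hat v)=w^*+O_P(m^{-1/2})$.
\end{enumerate}
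\end{lemma}
\begin{proof}
(i) Near $(q^*,v^*)$ the map $w$ is Lipschitz and the scales are bounded away from $0$ and $\infty$. Now use $w(t\pm\epsilon;v')=w(t;v')\pm\epsilon\sigma(v')$.

(ii) At least $i$ points satisfy $z\le w(t;v)$, and fewer than $i$ satisfy $z<w(t;v)$. By (i), $t-\epsilon\le t'\le t+\epsilon$. The second bound also follows from (i).

(iii) Write $P(\Lambda)=F(b)-F(a)$, $G(b)-G(a)$ and $G_2(b)-G_2(a)$ as integrals over $[t^-,t^+]$ of derivatives in the direction $\sigma(v)$. These derivatives are continuous, and that of $F$ is bounded away from zero.

(iv) The distribution function $t\mapsto F(w(t;v^*))$ of $\Phi(E;v^*)$ has a positive derivative at $q^*$. For $\hat v=v^*$, the claim is therefore the usual root-$m$ consistency of sample quantiles, applied at both ends of the range of ranks. The general case follows from (ii).
\end{proof}

\subsection{Proofs of Main Results}

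\begin{proof}[Proof of Theorem~\ref{thm:env}]
The case $k=N$ is trivial, so let $m=N-k\ge1$. Represent a candidate $z$ by $e_l=(z_l-\hat\mu_l)/\hat\sigma_l\ge\lambda_l$. In these units, coordinate $l$ of the augmented sample has mean $e_l/N$ and variance $(n/N)(1+e_l^2/N)$. Up to a common positive factor, point $i$ thus has score $\max_l\rho(x_{il},e_l)$. The candidate has score $u(\max_le_l)$, where $u(e)=\rho(e,e)$ is strictly increasing with inverse $\omega$.

Say that $i$ \emph{supports} $e$ if $\rho(x_{il},e_l)\ge u(\max_{l'}e_{l'})$ for some $l$. Then $z\in\Cfull$ if and only if at least $m$ indices support $e$.

The function $\rho$ is strictly increasing in $x$, and $\partial_e\rho(x,e)$ has the sign of $-(1+xe)$. Consequently
\begin{equation}\label{eq:psi}
\psi_l(x)=\omega\Big(\sup_{\lambda_l\le e\le x}\rho(x,e)\Big)\ge x .
\end{equation}
Fix $j$ and let $t_j=\hat Q_{1-\alpha}(A_{1j},\dots,A_{nj})$, which is the $m$-th largest of the $A_{ij}$.

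\emph{Upper bound.} Suppose $i$ supports $e$ through coordinate $l$. Then $\rho(x_{il},e_l)\ge u(e_l)$, so $e_l\le x_{il}$. If $l=j$, this gives $e_j\le x_{ij}$. If $l\ne j$, then $u(e_j)\le\rho(x_{il},e_l)$ and \eqref{eq:psi} give $e_j\le\psi_l(x_{il})$. In both cases $e_j\le A_{ij}$. Hence $z\in\Cfull$ implies $e_j\le t_j$.

\emph{Sharpness.} Let $t_0$ be the $m$-th largest of the numbers $\max_lx_{il}$. Then $\max_l\lambda_l\le t_0\le t_j$, and $e=t_0\mathbf 1$ has at least $m$ supporters. This settles the case $t_0=t_j$.

Otherwise, take any $t\in[t_0,t_j)$ and set $e_j=t$. For $l\ne j$, let $I_l=\{i:\psi_l(x_{il})>t\}$. If $I_l$ is empty, set $e_l=t$. If not, let $x=\min_{i\in I_l}x_{il}$. By \eqref{eq:psi} there is a finite $e'\in[\lambda_l,x]$ with $\rho(x,e')>u(t)$. Set $e_l=\min\{e',t\}$. Then $\rho(x,e_l)>u(t)$, because $e'>t$ implies $x>t$. By monotonicity in $x$, the same inequality holds for every $x_{il}$ with $i\in I_l$.

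The resulting $e$ satisfies $e\ge\lambda$ and $\max_le_l=t$. It is supported by every $i$ with $A_{ij}>t$, and there are at least $m$ such indices. Letting $t\uparrow t_j$ proves the formula.

Coverage follows because $E^N\le\Wor$ implies $E^N\in\Cfull$. The cost is given in Appendix~\ref{app:cost}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:over}]
Let $E_j=1+I+\varepsilon U_j$, where $I$ is Bernoulli with parameter $p=(\log n)/n$, the $U_j$ are uniform on $[0,1]$, and all are independent. Suppose the $n$ calibration values of $I$ are not all equal.

First take $\varepsilon=0$. Points with $I=0$ have a common standardized value $x_0<0$ in every coordinate, and $\lambda_l<x_0$. Since $\rho(x_0,\cdot)$ is strictly decreasing on $(-\infty,0]$, we get $\psi_l(x_0)>x_0$. Points with $I=1$ have $x_{ij}>x_0$. As $d\ge2$, every $A_{ij}$ exceeds $x_0$, so $\hat\mu_j+\hat\sigma_j\min_iA_{ij}>1$.

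There are finitely many configurations of the Bernoulli variables, and the uniforms are bounded. By continuity, some $\varepsilon\in(0,1)$ gives $\hat\mu_j+\hat\sigma_j\min_iA_{ij}>1+\varepsilon$ for all $j$, all non-constant configurations, and all values of the uniforms. Every test point with $I=0$ is then covered. The miscoverage is at most $p+(1-p)^n+p^n\le(2+\log n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give the test point its own tag and call it \emph{alive} at stage $0$. If it is alive at stage $s<L$, compare it with the two cut points using $S_s$. It is \emph{accepted} if it precedes the lower one, \emph{rejected} if it follows the upper one, and alive at stage $s+1$ otherwise. At stage $L$ it is accepted if it precedes the last masked point, and rejected otherwise.

By Lemma~\ref{lem:clip}, a point alive at stage $s$ lies in $\Lambda_s$, so these comparisons are defined. Since $a_s\le W\le b_s$ for all $s$, the same lemma shows that acceptance implies $E^N\le W$ and rejection implies $E^N\not<W$. For \eqref{eq:exact}, it remains to show that acceptance has probability $\pi$.

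\emph{Without recycling.} Condition on the pilot and on the unordered set $\mathcal B$ of the other $N'$ tagged points, including the test point. By exchangeability, the test point is uniform on $\mathcal B$.

Define an \emph{augmented run} that starts from $\tilde M_0=\mathcal B$ and cuts at ranks $\kappa_s-h_{s+1}$ and $\kappa_s+h_{s+1}+1$. It keeps the $2h_{s+1}$ points between the cuts as $\tilde M_{s+1}$. It computes bounds and estimates from its released points by the same formulas as Algorithm~\ref{alg:main}. This run does not depend on which element of $\mathcal B$ is the test point.

We claim that the test point is alive at stage $s$ exactly when it belongs to $\tilde M_s$, and that in this case the two runs have made the same cuts and released the same points. This is clear for $s=0$. If it holds at $s$ and the test point is alive, both runs use the same score, and $\tilde M_s$ is $M_s$ together with the test point. The test point is then accepted if its rank in $\tilde M_s$ is at most $\kappa_s-h_{s+1}$, and rejected if its rank is at least $\kappa_s+h_{s+1}+1$. Otherwise the two runs have the same cut points and release the same points. This proves the claim.

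The number of elements of $\mathcal B$ that would be accepted as the test point is therefore
\[
(k'-h_1)+\sum_{s=1}^{L-1}(h_s-h_{s+1})+1=k'.
\]
So acceptance has probability $k'/N'$.

\emph{With recycling.} The same argument applies up to stage $s_\star$. Given the pilot and $\mathcal B$, acceptance before that stage has probability $(k'-H)/N'$. The event $\mathcal A$ that the test point is alive at that stage has probability $2H/N'$. In particular, $\mathcal A$ is independent of the pilot and $\mathcal B$.

Condition also on $\mathcal A$. The test point is uniform on the $2H$ points of $\tilde M_{s_\star}$. Given the urn draw, the withdrawn points are a uniform $c$-subset of the other $2H-1$. Equivalently, the withdrawn points are a uniform $c$-subset of $\tilde M_{s_\star}$, and the test point is uniform on the remaining $2H-c$. This has two consequences.

First, the $B$ drawn points form a uniform $B$-subset of $\mathcal B$. Given $\mathcal A$ alone, the pilot and this subset thus have the law of $(E^1,\dots,E^r,\{E^{r+1},\dots,E^{r+B}\})$. The pool is ranked by a symmetric rule, so $\EE[V\mid\mathcal A]=\bar V$. Hence $\EE[\Delta\mid\mathcal A]=(1-\alpha)N'-k'$.

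Second, once we also condition on the drawn points and on $U$, the augmented run can be resumed on the remaining $2H-c$ points. It accepts exactly $\kappa_{s_\star}$ of them. The average of $\kappa_{s_\star}/(2H-c)$ over $U$ is $(H+\Delta)/(2H)$. The total probability of acceptance is therefore
\[
\frac{k'-H}{N'}+\frac{2H}{N'}\cdot\frac{H+\EE[\Delta\mid\mathcal A]}{2H}=1-\alpha .
\]

\emph{The i.i.d.\ case.} With atomless marginals, $\PP[E^N_j=W_j]=0$ for every $j$, so both inequalities in \eqref{eq:exact} are equalities. The conditional coverage $F(W)$ is a fixed function of the $\xi_s^\pm$ and of the final uniform variable in Lemma~\ref{lem:iid}. Without recycling, their joint law depends on neither $P$ nor $d$. For $d=1$ and uniform residuals, $W$ is the $k'$-th smallest of $N'-1$ uniforms, which gives the beta law. The cost is given in Appendix~\ref{app:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
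We show that clipping stays inactive until few points remain masked, and then locate the oracle relative to the remaining shell. Below, $C$ denotes constants that depend only on $P$ and $\alpha$.

Put $\eta=1/(200C_0^3)$. Choose $\delta\in(0,\delta_0]$ so that the conditional mean of $g$ in Lemma~\ref{lem:local}(iii) is within $\eta/4$ of $\gamma$ whenever $|t^\pm-q^*|\le\delta$ and $|v-v^*|\le\delta$. Let $K$ be a large power of two. It is fixed in part (i), and may depend on $n$ with $K=o(\sqrt n)$ in part (ii). Let $J$ be the stage with $h_J=K$. For large $n$ we have $J\ge2$, and $J>s_\star$ in part (i).

Call stage $s\ge1$ \emph{regular} if
\[
a_s=w(t_{s-1}^-;v_{s-1}),\quad b_s=w(t_{s-1}^+;v_{s-1}),\quad |t_{s-1}^\pm-q^*|\le\delta,\quad |v_{s-1}-v^*|\le\delta .
\]
This is determined by the history at the start of stage $s$. Define
\[
T_s=\sum_{i\in M_s}\big(g(E^i)-\gamma\big),\qquad \tilde v=\frac1N\Big(\gamma+\sum_{i=1}^ng(E^i)\Big).
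\]
For $s\ge2$ we have $|M_s|=2h_s-1$ and $|M_{s-1}\setminus M_s|=2h_s$, so \eqref{eq:impute} gives
\begin{equation}\label{eq:key}
v_s-\tilde v=(T_{s-1}-2T_s)/N .
\end{equation}

\emph{Step 1: a good event.} Let $\Omega$ be the event that all of the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Stage $1$ is regular, $|v_1-\tilde v|\le\eta h_1/N$, $|\tilde v-v^*|\le\delta/2$, and $h_1/N\le p_1\le3h_1/N$.
\item For $1\le s<J$, both $\xi_s^\pm$ are within $h_s^{-1/4}$ of their conditional means in Lemma~\ref{lem:iid}.
\item Every regular stage $s\le J$ has $|T_s|\le\eta h_s$.
\item No point is withdrawn.
\end{enumerate}

Event (a) has probability tending to one. Indeed, $v_0=v_1=v^*+O_P(r^{-1/2})$ and $\tilde v=v^*+O_P(n^{-1/2})$, while $r^{-1/2}\ll h_1/N$. Stage $0$ has no clipping, and $t_0^\pm\to q^*$ in probability by $h_1=o(n)$, the consistency of sample quantiles, and Lemma~\ref{lem:local}(ii). Finally, $p_1\sim\mathrm{Beta}(2h_1,N'-2h_1)$.

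The conditional variances of $\xi_s^\pm$ are at most $1/h_s$. By Chebyshev's inequality, (b) fails with probability at most $\sum_{1\le s<J}2h_s^{-1/2}\le CK^{-1/2}$.

At a regular stage, Lemmas~\ref{lem:iid} and~\ref{lem:local}(iii) show that each coordinate of $T_s$ has conditional mean at most $\eta h_s/2$ in absolute value, and conditional variance at most $2C_0h_s$. So (c) fails with probability at most $\sum_{1\le s\le J}C/h_s\le C/K$.

Event (d) fails with probability at most $2HB/N'\to0$. Altogether,
\[
\PP[\Omega]\ge1-CK^{-1/2}-o(1).
\]

On $\Omega$, the conditional means in (b) are $(\kappa_s\pm h_s/2)/(2h_s)$, with $|\kappa_s-h_s|\le h_s/8$. For large $K$ and $1\le s<J$, this gives
\begin{equation}\label{eq:xi}
\xi_s^-\ge1/8,\qquad \xi_s^+\le7/8,\qquad |2p_{s+1}/p_s-1|\le4h_s^{-1/4}.
\end{equation}
Multiplying the last bounds and using (a), we obtain, again for large $K$,
\begin{equation}\label{eq:mass}
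h_s/(2N)\le p_s\le6h_s/N,\qquad 1\le s\le J .
\end{equation}

\emph{Step 2: on $\Omega$, stages $1,\dots,J$ are regular for large $n$.} Suppose stages $1,\dots,s$ are regular, with $s<J$. By \eqref{eq:key}, (a) and (c),
\begin{equation}\label{eq:v}
|v_i-\tilde v|\le4\eta h_i/N,\qquad 1\le i\le s .
\end{equation}
Thus $|v_s-v_{s-1}|\le12\eta h_s/N$, and $|v_s-v^*|\le\delta$ because $h_1=o(n)$.

Put $\epsilon=12C_0\eta h_s/N$. By Lemma~\ref{lem:local}(i), the vector $w(t_{s-1}^-+\epsilon;v_s)$ is at least $a_s$ and within $C_0\epsilon$ of it. The same is true after clipping. By Lemma~\ref{lem:local}(iii), \eqref{eq:mass} and \eqref{eq:xi},
\[
F\big(\bar w_s(t_{s-1}^-+\epsilon)\big)-F(a_s)\le C_0^2\epsilon<\frac{h_s}{16N}\le\frac{p_s}8\le F\big(\bar w_s(t_s^-)\big)-F(a_s).
\]
Hence $t_s^->t_{s-1}^-+\epsilon$. In the same way, $t_s^+<t_{s-1}^+-\epsilon$. By Lemma~\ref{lem:local}(i), every $t\in[t_{s-1}^-+\epsilon,\,t_{s-1}^+-\epsilon]$ satisfies $a_s\le w(t;v_s)\le b_s$. So neither cut is clipped, and stage $s+1$ is regular.

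\emph{Step 3: counting points.} Write $v=v_{J-1}$ and $t^\pm=t_{J-1}^\pm$. On $\Omega$, Lemma~\ref{lem:local}(iii), \eqref{eq:mass} and \eqref{eq:v} give
\begin{equation}\label{eq:final}
a_J\le W\le b_J,\qquad |b_J-a_J|\le CK/N,\qquad |v-\tilde v|\le CK/N .
\end{equation}
Let $k_\star=k'-H+\kappa_{s_\star}$ with recycling, and $k_\star=k'$ without it. Before stage $J$, exactly $k_\star-K$ points are released at or below a lower cut, and $2K-1$ points remain masked. By Lemma~\ref{lem:clip},
\begin{equation}\label{eq:count}
\#\{r<i\le n:E^i<a_J\}\le k_\star-K,\qquad \#\{r<i\le n:E^i\le b_J\}\ge k_\star+K-1 .
\end{equation}
So the $k_\star$-th smallest non-pilot score $\Phi(E^i;v)$ lies in $[t^-,t^+]$. Since $|k_\star-k'|\le r+2$, Lemma~\ref{lem:local}(iv) and \eqref{eq:final} show that, on $\Omega$, both $a_J$ and $b_J$ are within $O_P(n^{-1/2})$ of $w^*$.

Let $V^*=\#\{i\le r:E^i\le w^*\}$. Choose $\epsilon_n$ with $r\epsilon_n\to0$ and $\sqrt n\,\epsilon_n\to\infty$. In part (i), require also $\sqrt H\,\epsilon_n\to\infty$, which is possible because $r^2\ll H$. With probability $1-O(r\epsilon_n)$, no pilot point lies in $\Lambda(w^*-\epsilon_n\mathbf 1,\,w^*+\epsilon_n\mathbf 1)$. In that case,
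\begin{equation}\label{eq:pilot}
\#\{i\le r:E^i<w\}=\#\{i\le r:E^i\le w\}=V^*\qquad\text{whenever }|w-w^*|\le\epsilon_n .
\end{equation}
After removing from $\Omega$ an event of probability $o(1)$, this applies to $w=a_J$ and $w=b_J$.

Suppose now that
\begin{equation}\label{eq:rank}
|k_\star+V^*-k|\le K-1 .
\end{equation}
By \eqref{eq:count} and \eqref{eq:pilot}, the $k$-th smallest of all $n$ scores $\Phi(E^i;v)$ then lies in $[t^-,t^+]$. Since $\vor-\tilde v=(g(E^N)-\gamma)/N$, Lemma~\ref{lem:local}(ii) and \eqref{eq:final} give, outside a further event of probability $o(1)$,
\begin{equation}\label{eq:bound}
|W-\Wor|\le C\big(K+|g(E^N)-\gamma|\big)/N .
\end{equation}

\emph{Step 4: verifying \eqref{eq:rank}.} In part (i), compare the $B$ drawn points with a uniform $B$-subset of $\{r+1,\dots,n\}$ chosen independently of the data. Given the data, each of these two subsets avoids $M_{s_\star}$ with probability $1-O(H^2/n)$, and they have the same law conditional on doing so. The pool can therefore be coupled to equal an i.i.d.\ sample with probability tending to one.

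By Lemma~\ref{lem:local}(iv), the threshold vector defined by the $k''$-th score of the pool is within $O_P(H^{-1/2})$ of $w^*$. By \eqref{eq:pilot}, $V=V^*$ with probability tending to one. On $\Omega$ we have $c=0$, so $|k_\star-k'-\Delta|\le1$. Also $|\bar V-(1-\alpha)r|\le1$ and $|k-(1-\alpha)N|\le1$. The definition of $\Delta$ now gives $|k_\star+V-k|\le3$. Thus \eqref{eq:bound} holds with probability at least $1-CK^{-1/2}-o(1)$ for every large fixed $K$. This proves (i).

In part (ii), $V^*$ is binomial with parameters $r$ and $1-\alpha$, so $k'+V^*-k=O_P(\sqrt r)$. Take $K\in[A\sqrt r,2A\sqrt r)$ for a large constant $A$. By Chebyshev's inequality, \eqref{eq:rank} and hence \eqref{eq:bound} hold with probability at least $1-CA^{-2}-o(1)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D(w)=(w_1-\hat\mu_1)/\hat\sigma_1-(w_2-\hat\mu_2)/\hat\sigma_2$ and $e_j=(E_j^N-\hat\mu_j)/\hat\sigma_j$. The augmented mean and variance computed in the proof of Theorem~\ref{thm:env} give
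\[
\frac{\Wor_j-\hat\mu_j}{\hat\sigma_j}=\frac{e_j}N+Q\sqrt{1+e_j^2/N},
\]
where $Q$ is $\sqrt{n/N}$ times the quantile in \eqref{eq:oracle}. By Lemma~\ref{lem:local}(iv), $Q\to q^*$ in probability. Writing $Z_j=(E^N_j-\mu_j(v^*))/\sigma_j(v^*)$, we obtain
\[
N\,D(\Wor)=\zeta+o_P(1),\qquad \zeta=Z_1-Z_2+\tfrac12q^*(Z_1^2-Z_2^2).
\]
The variable $\zeta$ is a non-constant polynomial of a vector with a density, so its law has no atoms. That law does not depend on $n$, and $\zeta$ is independent of $D(W)$. With probability tending to one, $|D(W)-D(\Wor)|\le C|W-\Wor|$ for a constant $C$. Therefore
\[
\limsup_{n\to\infty}\PP\big[|W-\Wor|\le\tau/n\big]\le\sup_{x\in\R}\PP\big[|\zeta-x|\le2C\tau\big],
\]
and the right-hand side tends to zero as $\tau\downarrow0$.
\end{proof}

\end{document}
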